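\documentclass[11pt]{amsart}
\usepackage{amsfonts, amssymb, enumitem}
\usepackage{hyperref}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}
{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Perf}{\mathrm{Perf}}
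\newcommand{\Qcoh}{\mathrm{Qcoh}}
\newcommand{\thick}{\mathrm{thick}}
\newcommand{\irs}{\sqrt[\infty]{(X,D)}}

\begin{document}

\title[Parabolic semi-orthogonal decompositions via Koszul complexes]
{Parabolic semi-orthogonal decompositions\\ via Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Scherotzke, Sibilla and Talpo which
decomposes the category of perfect complexes on the infinite root stack of a
simple normal crossings pair. The factors are defined by a closed formula, and
their properties follow from computing the graded pieces of a Koszul complex.
No decomposition of finite root stacks is used. We also correct an
admissibility statement that accompanies the original theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
In this paper we give a direct proof of the main theorem of \cite{SST}, where
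Scherotzke, Sibilla and Talpo construct an infinite semi-orthogonal
decomposition (\emph{sod}) on the derived category of parabolic sheaves of a
simple normal crossings pair. The proof applies to algebraic stacks over any
ground ring. It has two further features:
\begin{itemize}
\item every factor is the image of an explicit functor, and all components of
the divisor are treated at once;
\item any enumeration of $\bQ/\bZ$ starting at $0$ gives a decomposition, the
factorial order of \cite{SST} being one example.
\end{itemize}

\subsection{Parabolic sheaves and their decomposition}
Let $X$ be an algebraic stack and let $D$ be a simple normal crossings divisor
with components $D_i$, $i\in I$. The \emph{infinite root stack} $\irs$ of Talpo
and Vistoli \cite{TV} is obtained by extracting roots of all orders of the
$D_i$. It carries a line bundle $\cO(a)=\cO(\sum a_iD_i)$ for every
$a\in\bQ^I$, and its quasi-coherent sheaves are the parabolic sheaves on
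$(X,D)$ with rational weights. Hagihara \cite{Ha} and Nizio{\l} \cite{Ni}
expressed the Kummer \'etale and Kummer flat K-theory of a regular pair as a
sum of copies of the K-theory of the closed strata
$D_J=\bigcap_{i\in J}D_i$, where $D_\varnothing=X$. The following result, which
is Theorem A of \cite{SST}, explains this splitting at the level of categories.

\begin{customthm}{A}[Theorem \ref{main}]\label{thmA}
There is a semi-orthogonal decomposition
$$
\Perf\big(\irs\big)=\langle \cB_J,\ J\subseteq I\rangle
$$
in which the objects of $\cB_J$ are supported on $D_J$. Each $\cB_J$ has in
turn a semi-orthogonal decomposition indexed by $(\bQ/\bZ\setminus\{0\})^J$,
whose factors are equivalent to $\Perf(D_J)$ and are admissible in
$\Perf(\irs)$.
\end{customthm}

\subsubsection*{\textbf{The argument}}
Suppose that $X$ is affine and $D$ is principal, with one component. The line
bundles $\cO(w)$, $w\in\bQ\cap[0,1)$, generate the category, and we
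orthogonalize them in the manner of Gram and Schmidt. List the weights $w$ in
any order, with $0$ first. For $w\neq0$ let $w^-$ be the closest weight to the
left of $w$ among those listed before it, and set
$$
K_0=\cO,\qquad K_w=\cO(w)/\cO(w^-).
$$
For a weight $v$, the complex $\Hom(\cO(v),K_w)$ is $\Gamma(\cO_D)$ if
$v\in(w^-,w]$ and is zero otherwise. No weight listed before $w$ lies in this
interval. So the $K_w$ are semi-orthogonal, and for $w\neq 0$ they have
endomorphisms $\Gamma(\cO_D)$. They generate because the $\cO(w)$ do. For
several components we tensor these objects together, and for general $X$ the
assertions can be checked on an affine cover.

\subsubsection*{\textbf{Admissibility}}
The detailed form of the theorem, \cite[Theorem 3.16]{SST}, specifies the
orders on the indexing sets; we recover them in Section \ref{sec:factorial}. It
also asserts that the large subcategories $\cB_J$ are admissible, meaning that
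their inclusions have both adjoints. This clause is not part of
\cite[Theorem A]{SST}, and it is false as stated. We prove that the left
adjoint always exists, and that for $(\bA^1,0)$ the right adjoint does not,
however the decomposition is chosen (Proposition \ref{noright}). The splitting
of additive invariants is unaffected (Corollary \ref{additive}).

\subsection{Relation to earlier work}
The proof in \cite{SST} starts from the sod of a finite root stack, due to
Ishii and Ueda \cite{IU} and to Bergh, Lunts and Schn\"urer \cite{BLS}. These
sod-s are not compatible with pull-back. They are therefore rebuilt along the
tower of $n!$-th root stacks, using the character decomposition of gerbes and a
nested induction on $n$ and $|I|$, and one passes to the colimit by
\cite[Proposition 2.25]{SSTmckay}. For perfect stacks, \cite[Remark 3.15]{SST}
trades the induction on $|I|$ for the tensor product theorem of \cite{BFN}. The
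sequel \cite{SSTglue}, which treats non-simple normal crossings, relies on the
same tower. There are several later proofs for finite root stacks: by descent
\cite{BS}, by windows \cite{BD}, by a resolution of the diagonal \cite{Zh}, and
by base change from $[\bA^1/\mathbb G_m]$ \cite{GLO}. They bear on the first of
the steps above. The proof given here uses none of these steps, and yields the
finite case as well (Remark \ref{finite}).

We have borrowed the following ideas.
\begin{itemize}[leftmargin=*]
\item Checking a sod on a cover, by means of adjoints that commute with base
change, is the \emph{conservative descent} of Bergh and Schn\"urer \cite{BS}.
We prove the little that we need of it. The local use of graded modules, and
the construction of left adjoints by duality, appear in \cite{BLS}.
\item The $K_w$ are modelled on the standard modules of a quasi-hereditary
algebra. The freedom in ordering the weights parallels the theorem of Dlab and
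Ringel \cite{DR} that a hereditary algebra is quasi-hereditary for every order.
\item Sheaves attached to intervals of weights occur, for curves, in the work
of Sala and Schiffmann \cite{SS}. That thickenings of $D$ enter into the
factors was observed in \cite[Example 3.6]{SST}.
\end{itemize}

\subsection*{Conventions}
Throughout, $X$ is a quasi-compact algebraic stack. This includes the stacks of
finite type over a noetherian ring considered in \cite{SST}. We write
$\Qcoh(-)$ for the stable $\infty$-category of quasi-coherent complexes and
$\Perf(-)$ for its subcategory of dualizable objects. All functors, including
$\Hom$, are derived. References to \cite{SST} follow the numbering of the arXiv
version.

\section{Preliminaries}

\subsection{Boundary divisors and the infinite root stack}
\label{sec:charts}
A \emph{chart} is a smooth map $U=\Spec A\to X$ such that each $D_i$ is cut out
on $U$ by one equation $f_i\in A$. Since $X$ is quasi-compact it has a
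surjective chart. As $D$ has simple normal crossings, the $f_i$ which vanish at
a given point of $U$ are part of a regular system of parameters there. The only
consequence of this that we use is that, for all $J\subseteq I$,
\begin{equation}\label{eq:regular}
\text{the Koszul complex of $(f_i)_{i\in J}$ is a resolution of }
A_J:=A/(f_i,\ i\in J).
\end{equation}

We set $Y:=\irs$. This is the stack over $X$ which parametrizes compatible
systems of roots, of all orders, of the line bundles $\cO_X(D_i)$ together with
their canonical sections. Thus $Y$ has line bundles $\cO(a)$ for $a\in\bQ^I$,
with $\cO(a)\otimes\cO(b)\simeq\cO(a+b)$, and sections
$t^a=\prod_i t_i^{a_i}$ of $\cO(a)$ for $a\in\bQ^I_{\geq0}$. If $e_i$ is the
$i$-th basis vector, $(\cO(e_i),t_i)$ is the pull-back of $\cO_X(D_i)$ with its
canonical section. We write $F(a)$ for $F\otimes\cO(a)$.

For a stack $T$ over $X$ put $T_U=T\times_XU$. By smooth descent $\Qcoh(T)$ is
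the limit of the categories $\Qcoh(T_U)$, over charts and smooth maps between
them. We use this in two ways.
\begin{itemize}[leftmargin=*]
\item Whether a complex on $T$ is zero or perfect, and whether a map is an
equivalence, can be tested on one surjective chart.
\item Let $q\colon T\to T'$ be a map over $X$ such that the functors $q_{U*}$
commute with pull-back along smooth maps of charts. Then the adjunction
$(q^*,q_*)$ restricts to $(q_U^*,q_{U*})$ on every chart, unit and counit
included \cite[Corollary 4.7.4.18]{Lu}.
\end{itemize}

\subsection{Graded modules}
Over a chart we have $Y_U\simeq[\Spec B/\mu_\infty^I]$, see
\cite[Section 3]{TV}. Here $\mu_\infty^I$ is the diagonalizable group with
character group $(\bQ/\bZ)^I$, and it acts through the grading of
$$
B=A[t^a,\ a\in\bQ_{\geq0}^I]\,/\,(t_i-f_i,\ i\in I)
=\bigoplus_{a\in(\bQ\cap[0,1))^I}A\cdot t^a .
$$
As for any quotient of an affine scheme by a diagonalizable group, $\Qcoh(Y_U)$
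is the derived category of graded $B$-modules.\footnote{Both categories are
comonadic over $\Qcoh(\Spec B)$, with the same comonad: the first by faithfully
flat descent, the second because the unit $M\to\bigoplus_{a\in(\bQ/\bZ)^I}M(a)$
is naturally split.} The line bundle $\cO(a)$ is the free module $B(a)$, which
depends only on $a$ modulo $\bZ^I$, and $\Hom(\cO(c),M)$ is the graded piece
$M_{-c}$.

We write $\thick(\ldots)$ for the smallest stable subcategory that contains the
given objects and is closed under retracts.

\begin{lemma}\label{local}
Let $U=\Spec A$ be a chart.
\begin{enumerate}[leftmargin=*]
\item $\Perf(Y_U)=\thick(\cO(a),\ a\in\bQ^I)$.
\item Each $\Hom_{Y_U}(\cO(c),\cO(a))$ is a free $A$-module on one monomial. In
these bases, for $0<\varepsilon<1$, the map
$$
t_i^\varepsilon\colon\Hom(\cO(c),\cO(a-\varepsilon e_i))\longrightarrow
\Hom(\cO(c),\cO(a))
$$
is $f_i$ if the interval $(a_i-\varepsilon,a_i]$ meets $c_i+\bZ$, and is $1$
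otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
The $B(a)$ are compact generators, so the thick subcategory they generate
consists of all compact objects \cite[Lemma 2.2]{Ne}. Dualizable objects are
compact because the unit $B$ is. This gives (1). For (2), the monomial is
$t^{\{a-c\}}$, where braces denote fractional parts, and
$t_i^\varepsilon\cdot t_i^{\{x-\varepsilon\}}
=f_i^{\lfloor x\rfloor-\lfloor x-\varepsilon\rfloor}\,t_i^{\{x\}}$ for
$x=a_i-c_i$.
\end{proof}

\subsection{Semi-orthogonal decompositions}
Let $\cC$ be a stable $\infty$-category and let $\cC_x$ be full stable
subcategories indexed by a preordered set $P$. We write
$\langle\cC_x,\ x\in P\rangle$ for the smallest stable subcategory containing
them. They form a \emph{sod} of $\cC$ if this subcategory is $\cC$, and
$\Hom(\cC_x,\cC_y)=0$ whenever $y\leq x$ and $y\neq x$. A subcategory is
\emph{admissible} if its inclusion has a left and a right adjoint. A sod with
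admissible factors is called a \emph{psod} in \cite{SST}. Empty strata will
contribute zero factors, as they do there.

\section{Koszul complexes on the infinite root stack}

In Section \ref{sec:koszul} we define a family of Koszul complexes and compute
the maps between them over a chart. In Section \ref{sec:functors} we attach a
functor to each of them, and in Section \ref{sec:main} we deduce the theorem.

\subsection{Weights and Koszul complexes}\label{sec:koszul}
Let $W=\bQ\cap[0,1)$. Fix an enumeration of $W$ starting at $0$, and record it
as a total order
$$
0=w_0\succ w_1\succ w_2\succ\cdots .
$$
The symbols $<$, $\leq$ and $\max$ keep their usual meaning for rational
numbers. For $w\neq0$ set
$$
w^-:=\max\{v\in W\mid v\succ w,\ v<w\}.
$$
The set on the right is finite and contains $0$. By construction
\begin{equation}\label{eq:gap}
w^-\succ w,\quad\text{and no $v\succ w$ lies in the interval }(w^-,w].
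\end{equation}
We give $W^I$ the product order: $b\preceq a$ if $b_i\preceq a_i$ for all $i$.
Every element of $W^I$ has only finitely many elements above it. The
\emph{support} of $a\in W^I$ is $J(a)=\{i\in I\mid a_i\neq0\}$.

\begin{definition}
For $a\in W^I$ let $K_a\in\Perf(Y)$ be the Koszul complex
$$
K_a:=\bigotimes_{i\in J(a)}
\Big[\,\cO(a_i^-e_i)\xrightarrow{\ t_i^{a_i-a_i^-}\ }\cO(a_ie_i)\,\Big],
$$
with each factor placed in degrees $-1$ and $0$. In particular $K_0=\cO$.
\end{definition}

The term of $K_a$ in degree $0$ is $\cO(a)$. The other terms are sums of line
bundles $\cO(c)$ with $c\in W^I$ and $c\succ a$. The next lemma is the
computation on which the whole proof rests.

\begin{lemma}\label{key}
Let $a,c\in W^I$ and $J=J(a)$. Over a chart,
$$
\Hom(\cO(c),K_a)\simeq
\begin{cases}
A_J&\text{if $c_i\in(a_i^-,a_i]$ for all $i\in J$,}\\
0&\text{otherwise.}
\end{cases}
$$
In particular it vanishes unless $c\preceq a$.
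\end{lemma}
\begin{proof}
By Lemma \ref{local}(2) the left side is the Koszul complex over $A$ of
$(g_i)_{i\in J}$, where $g_i=f_i$ if $c_i\in(a_i^-,a_i]$ and $g_i=1$ otherwise.
If the second case occurs for some $i$ the complex is acyclic, and if not it
resolves $A_J$ by \eqref{eq:regular}. Finally, if $c\not\preceq a$ then
$c_i\succ a_i$ for some $i$. This forces $i\in J$, and $c_i\notin(a_i^-,a_i]$
by \eqref{eq:gap}.
\end{proof}

\begin{proposition}\label{affine}
Over a chart $U=\Spec A$ the following hold.
\begin{enumerate}[leftmargin=*]
\item $\Hom(K_b,K_a)=0$ unless $b\preceq a$.
\item $\Hom(K_a,K_a)\simeq A_{J(a)}$ as $A$-modules, with the identity
corresponding to $1$.
\item $\Perf(Y_U)=\thick(K_a,\ a\in W^I)$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $b\not\preceq a$, then $c\not\preceq a$ for every $\cO(c)$ occurring in
$K_b$, so (1) follows from Lemma \ref{key}. If $b=a$, the same holds for all of
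these line bundles except $\cO(a)$. Restriction along $\cO(a)\to K_a$ therefore
gives $\Hom(K_a,K_a)\simeq\Hom(\cO(a),K_a)\simeq A_{J(a)}$, which is (2).

The bundle $\cO(a)$ lies in the stable subcategory generated by $K_a$ and the
$\cO(c)$ with $c\succ a$. By induction on the number of elements above $a$, it
lies in the one generated by the $K_c$ with $c\succeq a$. So (3) follows from
Lemma \ref{local}(1).
\end{proof}

\subsection{The functors from the strata}\label{sec:functors}
Let $a\in W^I$ and $J=J(a)$. Let $Z_a\subseteq Y$ be the common zero locus of
the sections $t_i^{a_i-a_i^-}$, $i\in J$. The $i$-th section divides $t_i$, so
the projection $Z_a\to X$ factors through $D_J$. We obtain maps and a functor
$$
D_J\xleftarrow{\ p\ }Z_a\xrightarrow{\ j\ }Y,\qquad
\Phi_a(G):=(j_*p^*G)(a).
$$
For $a=0$ this is the pull-back along $Y\to X$. Over a chart, $Z_a$ is given by
a graded quotient ring of $B$, the functor $j_*$ is restriction of scalars, and
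$p_*$ takes the graded piece of degree $0$. Both operations commute with flat
base change in $A$. By Section \ref{sec:charts}, the adjunctions $(j^*,j_*)$
and $(p^*,p_*)$ are thus compatible with restriction to charts.

\begin{lemma}\label{adjoint}
We have $\Phi_a(\cO_{D_J})\simeq K_a$, and $\Phi_a$ maps $\Perf(D_J)$ to
$\Perf(Y)$. The functor $\Phi_a\colon\Perf(D_J)\to\Perf(Y)$ has a left adjoint
$L_a$, and this adjunction is compatible with restriction to charts.
\end{lemma}
\begin{proof}
Lemma \ref{key} lists the graded pieces of $K_a$ over a chart. They have
cohomology only in degree $0$, so the map from $K_a$ to
$\mathcal H^0(K_a)=(j_*\cO_{Z_a})(a)$ is an equivalence. This proves the first
claim, and the second follows because $\Perf(A_J)=\thick(A_J)$.

The same list now shows that, over a chart, each $p_*j^*\cO(c)$ is $A_J$ or
$0$. By Lemma \ref{local}(1), $p_*j^*$ preserves perfect complexes. We may
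therefore set $L_aF:=\big(p_*j^*(F^\vee(a))\big)^\vee$. For perfect $F$ and $G$
we have
\begin{align*}
\Hom(F,\Phi_aG)&\simeq\Hom\big(j^*(F(-a)),p^*G\big)
\simeq\Hom\big(p^*G^\vee,j^*(F^\vee(a))\big)\\
&\simeq\Hom\big(G^\vee,p_*j^*(F^\vee(a))\big)\simeq\Hom(L_aF,G).
\end{align*}
Each step is compatible with restriction to charts.
\end{proof}

\subsection{The main theorem}\label{sec:main}
Let $\cA_a\subseteq\Perf(Y)$ be the essential image of $\Perf(D_{J(a)})$ under
$\Phi_a$, and for $J\subseteq I$ set $\cB_J:=\langle\cA_a,\ J(a)=J\rangle$.

\begin{theorem}\label{main}
\mbox{}
\begin{enumerate}[leftmargin=*]
\item Each $\Phi_a$ is fully faithful, so that $\cA_a\simeq\Perf(D_{J(a)})$.
Moreover $\Hom(\cA_b,\cA_a)=0$ unless $b\preceq a$.
\item $\Perf(Y)=\langle\cA_a,\ a\in W^I\rangle$.
\item Each $\cA_a$ is admissible in $\Perf(Y)$.
\item The objects of $\cB_J$ are supported on $D_J$, and
$\Hom(\cB_{J'},\cB_J)=0$ unless $J\subseteq J'$. The inclusion of $\cB_J$ in
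$\Perf(Y)$ has a left adjoint.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a surjective chart $U=\Spec A$.

(1) By adjunction, the two claims say that the counit $L_a\Phi_a\to\mathrm{id}$
is an equivalence, and that $L_a\Phi_b=0$ unless $b\preceq a$. In this form
they can be tested on $U$, so we may assume that $X=U$. Then each $\Perf(D_J)$
is the thick subcategory generated by the structure sheaf, and it is enough to
check the claims, in their original form, on structure sheaves. This was done
in Proposition \ref{affine}(1) and (2).

(2) For a finite set $S\subset W^I$ put $\cC_S=\langle\cA_b,\ b\in S\rangle$.
By Proposition \ref{affine}(3) it suffices to show that, for $F\in\Perf(Y)$,
\begin{equation}\label{eq:criterion}
F\in\cC_S\quad\Longleftrightarrow\quad F|_{Y_U}\in\thick(K_b,\ b\in S).
\end{equation}
The forward implication follows from Lemma \ref{adjoint}. We prove the converse
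by induction on $|S|$. If $S$ is empty then $F=0$. Otherwise let $a$ be minimal
in $S$, and define an exact functor $T_a$ by the fiber sequence
$$
T_aF\longrightarrow F\longrightarrow\Phi_aL_aF .
$$
It commutes with restriction to $U$. By (1) it kills $K_a$ and fixes $K_b$ for
every other $b\in S$. Hence $(T_aF)|_{Y_U}$ lies in
$\thick(K_b,\ b\in S\setminus\{a\})$. By induction
$T_aF\in\cC_{S\setminus\{a\}}$, and so $F\in\cC_S$.

(3) A left adjoint to the inclusion is $\Phi_aL_a$. A Koszul complex is
self-dual up to twist and shift, so there is a line bundle $\cL$ on $Y$ such
that $K_a^\vee\otimes\cL$ is a shift of $K_a$. By \eqref{eq:criterion} with
$S=\{a\}$, the contravariant involution $F\mapsto F^\vee\otimes\cL$ of
$\Perf(Y)$ preserves $\cA_a$. Conjugating the left adjoint by this involution
gives a right adjoint.

(4) The claim on supports holds because $Z_a$ lies over $D_{J(a)}$. If
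$i\in J(a)\setminus J(b)$ then $b_i=0\succ a_i$, so the vanishing follows from
(1).

For the last claim, let $F\in\Perf(Y)$. By (2) we have $F\in\cC_S$ for some
finite $S$, which we may take to be upward closed. List the elements of $S$
with support $J$ as $a^1,\ldots,a^m$, in such a way that
$a^l\not\preceq a^k$ for $k<l$. Put $F'=T_{a^m}\cdots T_{a^1}F$. Then
$F'\in\cC_S$, and the cofiber of $F'\to F$ lies in $\cB_J$. The $k$-th step
makes the object left orthogonal to $\cA_{a^k}$, and by (1) the later steps
preserve this property. Again by (1), all of $\cC_S$ is left orthogonal to
$\cA_a$ when $a\notin S$. Thus $\Hom(F',\cB_J)=0$, and the cofiber is the value
at $F$ of a left adjoint.
\end{proof}

The elements of $W^I$ with support $J$ form a copy of
$(\bQ/\bZ\setminus\{0\})^J$, so Theorem \ref{thmA} is proved.

\begin{remark}\label{finite}
The proof is unchanged if, in the $i$-th coordinate, $\bQ$ is replaced by any
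subgroup $\Gamma_i$ containing $\bZ$, with its own enumeration of
$\Gamma_i\cap[0,1)$. For $\Gamma_i=\frac1{r_i}\bZ$, enumerated in increasing
order, one obtains the sod of the finite root stacks \cite{IU,BLS}. For
$\Gamma_i=\bZ_{(p)}$ one obtains a sod of the prime-to-$p$ root stack.
\end{remark}

\subsection{The factorial order}\label{sec:factorial}
We check that Theorem \ref{main} gives sod-s of the precise types used in
\cite{SST}. There, subsets of $I$ are preordered by $J\leq J'$ if
$|J|\geq|J'|$. If in addition $J\neq J'$ then $J\not\subseteq J'$, so the
$\cB_J$ form a sod of this type by Theorem \ref{main}(4).

The weights in \cite{SST} lie in $\bQ\cap(-1,0]$, which we identify with $W$ by
a change of sign. Define the \emph{level} of an element of $W$, or of $W^I$, as
the least $n\geq 1$ such that $n!$ clears its denominators. The order $\leq^!$
of \cite[Section 3.1]{SST} is a total order on $W$ in which elements of lower
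level are larger. Each level is finite and only $0$ has level $1$, so we can
take $\preceq$ to be $\leq^!$.

The order is extended to $W^I$ in \cite[Definition 3.13]{SST} as follows:
$a\leq^!b$ if $a$ has higher level than $b$, or if the levels agree and
$a_i\leq^!b_i$ for all $i$. Suppose that $a\leq^!b$ and $a\neq b$. Then
$a_i\prec b_i$ for some $i$; in the first case, take a coordinate of $a$ of
maximal level. Hence $b\not\preceq a$ and $\Hom(\cA_b,\cA_a)=0$. The $\cA_a$
therefore form a psod of $\Perf(Y)$ of type $(W^I,\leq^!)$, and those with
support $J$ form a psod of $\cB_J$ for the induced order. These are all the
assertions of \cite[Theorem 3.16]{SST}, except for the existence of a right
adjoint to the inclusion of $\cB_J$, which we disprove below.

\begin{example}
The factorial order begins
$0\succ\frac12\succ\frac16\succ\frac46\succ\frac26\succ\frac56$. When $D$ has
one component, the corresponding objects $K_w$ are
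$$
\cO,\quad \cO(\tfrac12)/\cO,\quad \cO(\tfrac16)/\cO,\quad
\cO(\tfrac46)/\cO(\tfrac36),\quad \cO(\tfrac26)/\cO(\tfrac16),\quad
\cO(\tfrac56)/\cO(\tfrac46).
$$
On the sixth root stack the last four live on the reduced divisor, while
$\cO(\frac12)/\cO$ lives on a thickening of it. This agrees with
\cite[Example 3.6]{SST}.
\end{example}

\section{Admissibility and additive invariants}

\subsection{Failure of right admissibility}
The next result is not needed for Theorem \ref{thmA}. It shows that Theorem
\ref{main}(4) cannot be improved, for our factors or for any others.

\begin{proposition}\label{noright}
Let $k$ be a field, $X=\Spec k[t]$ and $D=\{t=0\}$. Suppose that
$\Perf(Y)=\langle\cB,\cA\rangle$, with $\Hom(\cA,\cB)=0$ and
$\cA\simeq\Perf(X)$. Then the inclusion of $\cB$ has no right adjoint.
\end{proposition}
\begin{proof}
We first reduce to the case $\cA=\thick(\cO)$. We have $\cA=\thick(E)$ for an
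object $E$ with endomorphism ring $k[t]$. By Lemma \ref{local}, $E$ lies in
$\thick(\cO(c),\ c\in\frac1r\bZ)$ for some $r$, and this is the category of
perfect complexes of $(\frac1r\bZ/\bZ)$-graded $k[t^{1/r}]$-modules. By the
graded structure theorem for this principal ideal domain, $E$ is a sum of
shifts of line bundles $\cO(c)$ and of finite-dimensional modules. Since $k[t]$
has no non-trivial idempotents and is not artinian, $E$ is a shift of a single
$\cO(c)$. After twisting and shifting we may assume $E=\cO$. Then $\cB$
consists of the objects $F$ with $\Hom(\cO,F)=0$.

A right adjoint would give a fiber sequence $R\to\cO\to C$ in $\Perf(Y)$ with
$R\in\cB$ and $\Hom(\cB,C)=0$. In particular $\Hom(\cO,C)\simeq k[t]$. For
rational $0<w<1$ consider the maps
$$
\Hom(\cO(1),C)\xrightarrow{\ t^{1-w}\ }\Hom(\cO(w),C)
\xrightarrow{\ t^{w}\ }\Hom(\cO,C).
$$
The second is an equivalence, because $\cO(w)/\cO$ lies in $\cB$ by Lemma
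\ref{local}(2). The first is an equivalence for $w$ close to $1$. Indeed, with
$\cO(c)$ in place of $C$ this holds as soon as $(c-1,c-w]$ contains no integer,
and $C$ lies in the thick subcategory generated by finitely many $\cO(c)$. But
under $\cO(1)\simeq\cO$ the composite is multiplication by $t$ on $k[t]$, which
is not invertible.
\end{proof}

\subsection{Additive invariants}
Suppose that $X$ is defined over a ring $\kappa$. Let $\mathrm H$ be an
\emph{additive invariant}: a functor from small idempotent-complete
$\kappa$-linear stable $\infty$-categories to a presentable stable
$\infty$-category, which preserves filtered colimits and takes finite
$\kappa$-linear sod-s to direct sums. Examples are K-theory, Hochschild
homology and the universal additive invariant. For the last of these, the
following is \cite[Theorem B]{SST}.

\begin{corollary}\label{additive}
The functors $\Phi_a$ induce an equivalence
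$$
\bigoplus_{J\subseteq I}\ \bigoplus_{(\bQ/\bZ\setminus\{0\})^J}
\mathrm H(\Perf(D_J))\ \simeq\ \mathrm H\big(\Perf(\irs)\big).
$$
\end{corollary}
\begin{proof}
The category $\Perf(Y)$ is the filtered union of the $\cC_S$, which are
idempotent-complete by \eqref{eq:criterion}. By Theorem \ref{main}, any total
order on $S$ refining $\preceq$ gives a finite sod of $\cC_S$ with factors
$\cA_a$, $a\in S$. Apply $\mathrm H$ and take the colimit over $S$.
\end{proof}

\end{document}
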